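# An elementary proof of the sharp upper bound on the volume of projections of the cross-polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orthogonal projection of the cross-polytope $\Diamond^n$ onto a $k$-dimensional subspace has volume at most $2^k/k!$, with equality only for coordinate subspaces. G. Ivanov proved this for $k=2,3$ in 2018 and for all $k$ in 2026. We give a short self-contained proof for all $k$, including the equality case. It uses no tight frames, no Gaussian integrals and no triangulation theorem. Its only volume estimate comes from the fact that a projection maps the unit ball into the unit ball. The same argument compares the cross-polytope with any convex body that has the symmetries of the cube.

## 1. Introduction

Let $\Diamond^n$ be the unit ball of the norm $\|x\|_1=|x[1]|+\dots+|x[n]|$ on $\mathbb{R}^n$, and let $\Diamond^n|H_k$ be its orthogonal projection onto a $k$-dimensional subspace $H_k$. The polar of this projection in $H_k$ is the section of the cube $[-1,1]^n$ by $H_k$. J. Vaaler [Vaa79] showed that coordinate subspaces give the smallest such sections. This note concerns the dual statement.

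**Theorem 1.1.** *Let $1\leqslant k\leqslant n$. For every $k$-dimensional subspace $H_k$ of $\mathbb{R}^n$,*
$$\operatorname{vol}_k(\Diamond^n|H_k)\leqslant \operatorname{vol}_k\Diamond^k=\frac{2^k}{k!}.$$
*Equality holds if and only if $H_k$ is a coordinate subspace.*

For the hyperplane case see K. Ball [Bal95] and F. Barthe and A. Naor [BN02]. P. Filliman [Fil88] treated $k=2$, and $k=3$ with $n\leqslant 6$. The cases $k=2,3$ with arbitrary $n$ form the main theorem of G. Ivanov's paper [Iva21, Theorem 1.2], which analyses a maximizer through perturbations of tight frames and leaves the general case as a conjecture.

Ivanov recently proved that conjecture [Iva26], and his argument is the simplest earlier one known to us. He passes to the tight frame formed by the projections of the standard basis, and invokes a triangulation of the boundary of $\Diamond^n|H_k$ without new vertices. An operator inequality shows that the vertices of each simplex are the columns of a contraction $W$. A change of variables in a Gaussian integral then bounds $|\det W|$ by $2^k$ times the solid angle of the cone over the simplex. Finally, the solid angles add up to one.

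We keep from [Iva26] the plan of comparing the projection, cone by cone, with a round object. The simplification comes from working in $\mathbb{R}^n$, before projecting. Above each point of $H_k$ we choose a vector of least $\ell_1$-norm. One chain of inequalities shows that the chosen set $M$ is a union of coordinate orthants, and this replaces the triangulation. By symmetry, the cross-polytope occupies the same fraction of the Euclidean ball in every $k$-dimensional orthant. The theorem follows because the part of $M$ inside the unit ball projects into the unit ball. Restricted to one orthant, this inclusion yields Ivanov's determinant bound, with no frame, operator inequality or integral.

The ball enters the argument only through its invariance under permutations and sign changes of the coordinates. We call a convex body with this invariance *1-symmetric*. So the same proof gives the following.

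**Theorem 1.2.** *For every 1-symmetric convex body $L\subset\mathbb{R}^n$ and every $k$-dimensional subspace $H_k$,*
$$\frac{\operatorname{vol}_k(\Diamond^n|H_k)}{\operatorname{vol}_k\Diamond^k}\leqslant\frac{\operatorname{vol}_k(L|H_k)}{\operatorname{vol}_k(L\cap\mathbb{R}^k)},$$
*where $\mathbb{R}^k$ is the span of the first $k$ standard basis vectors.*

When $k=n-1$ and $L$ is the unit ball of $\ell_p^n$, this is contained in the monotonicity theorem of [BN02].

Section 2 fixes the notation, Section 3 constructs the set $M$, and Section 4 deduces both theorems. None of the cited results is used in the proofs.

## 2. Definitions and preliminaries

We write $x[i]$ for the $i$-th coordinate of $x$, $|x|$ for its Euclidean norm, and $B^n$ for the Euclidean unit ball. The subspace $H_k$ is fixed, and $P$ is the orthogonal projection onto it. A *fibre* is the preimage under $P$ of a point of $H_k$.

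**Definition 2.1.** An *orthant* is the set of all vectors of $\mathbb{R}^n$ with a prescribed sign, $+$, $-$ or $0$, in each coordinate.

The $3^n$ orthants partition $\mathbb{R}^n$. Each is an open cone in the coordinate subspace that it spans, and its *dimension* is the dimension of that subspace. Any two $k$-dimensional orthants differ by a permutation and sign changes of the coordinates, and $\mathbb{R}^k$ contains $2^k$ of them. Hence

$$\operatorname{vol}_k(O\cap L)=2^{-k}\operatorname{vol}_k(L\cap\mathbb{R}^k) \tag{2.1}$$

for every $k$-dimensional orthant $O$ and every 1-symmetric body $L$.

We use $\preceq$ for the lexicographic order on $\mathbb{R}^{n+1}$. It is a total order, preserved by translations and by multiplication by positive numbers.

## 3. Cheapest preimages

Define the *cost* of $x\in\mathbb{R}^n$ to be
$$\Phi(x)=\bigl(\|x\|_1,\,x[1],\dots,x[n]\bigr).$$
Costs are compared by $\preceq$, so the last $n$ entries only break ties. By the triangle inequality, $\Phi(x+ty)\preceq\Phi(x)+t\Phi(y)$ for $t>0$, with equality when $x$ and $y$ lie in the same orthant.

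Each fibre has exactly one cheapest vector. Indeed, its vectors of least $\ell_1$-norm form a non-empty compact set, on which we minimize $x[1]$, then $x[2]$, and so on. Let $M$ be the set of these cheapest vectors. By construction,

$$P\colon M\to H_k\ \text{ is a bijection,}\qquad\text{and}\qquad P(M\cap\Diamond^n)=\Diamond^n|H_k. \tag{3.1}$$

**Lemma 3.1.** *The set $M$ is a union of orthants.*

**Proof.**
Let $x\in M$ and let $y$ lie in the orthant of $x$. Choose $t>0$ so small that $r=x-ty$ lies in this orthant too. If $y'$ is in the fibre of $y$, then $r+ty'$ is in the fibre of $x$, and so
$$\Phi(r)+t\Phi(y)=\Phi(x)\preceq\Phi(r+ty')\preceq\Phi(r)+t\Phi(y').$$
Thus $\Phi(y)\preceq\Phi(y')$ for all such $y'$, that is, $y\in M$.
□

This kind of construction is classical. Lifting a projected polyhedron to a union of faces appears in [WW69], and, following U. Betke [Bet92], in [ABBW10, Proposition 2.1]. Lexicographic tie-breaking comes from linear programming [DOW55]. The proof above is a continuous form of the familiar argument that a divisor of a standard monomial is standard (see [Stu96]).

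## 4. Proofs of Theorem 1.1 and Theorem 1.2

**Proof of Theorem 1.1.** Let $L$ be a 1-symmetric body. By Lemma 3.1 and the injectivity of $P$ on $M$, the set $P(M\cap L)$ is the disjoint union of the sets $P(O\cap L)$ over the orthants $O\subset M$. Injectivity also shows that these orthants have dimension at most $k$. Those of smaller dimension contribute no volume. On each of the others, the linear map $P$ multiplies volume by a constant factor. Hence, by (2.1),

$$\operatorname{vol}_kP(M\cap L)=c\,\operatorname{vol}_k(L\cap\mathbb{R}^k), \tag{4.1}$$

where $c$ does not depend on $L$.

Taking $L=\Diamond^n$ and using (3.1), we find
$$c=\frac{\operatorname{vol}_k(\Diamond^n|H_k)}{\operatorname{vol}_k\Diamond^k}.$$
Taking $L=B^n$, we find $c\leqslant 1$, because $P(M\cap B^n)$ lies in the unit ball of $H_k$. This proves the inequality.

Coordinate subspaces clearly give equality. Suppose that $H_k$ is not a coordinate subspace. Since $P(M)=H_k$, there is a $k$-dimensional orthant $O\subset M$. It is not contained in $H_k$, so $|Px|<|x|$ for some $x\in O$. Rescaling $x$, we see that the relatively open set
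$$U=\{x\in O : |Px|<1<|x|\}$$
is non-empty. Its image $P(U)$ lies in the unit ball of $H_k$. As $P$ is injective on $M$, this image has positive volume and is disjoint from $P(M\cap B^n)$. Therefore $c<1$.
□

**Proof of Theorem 1.2.** Combine (4.1), the value of $c$ found above, and the inclusion $P(M\cap L)\subset L|H_k$.
□

**Example 4.1.** Let $H_2\subset\mathbb{R}^3$ be orthogonal to $(1,1,1)$. Then $M$ consists of the vectors whose median coordinate is zero, and it contains six quadrants. The six triangles of $M\cap\Diamond^3$ project onto a regular hexagon of area $\sqrt3$. The six quarter-discs of $M\cap B^3$ project onto disjoint elliptic sectors, which fill the fraction $c=\sqrt3/2$ of the unit disc.

**Remark 4.2.** Identity (4.1) uses only that $P$ is a linear map onto a $k$-dimensional space. Let $v_1,\dots,v_n$ span $\mathbb{R}^k$, and replace $P$ by the matrix $V$ with these columns. The ellipsoid $VB^n$ has volume $\sqrt{\det VV^T}\,\operatorname{vol}_kB^k$. So we obtain directly the affine form of the inequality given in [Iva26, Theorem 1.2]:
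$$\operatorname{vol}_k\operatorname{co}\{\pm v_1,\dots,\pm v_n\}\leqslant\frac{2^k}{k!}\sqrt{\det\sum_{i=1}^n v_i\otimes v_i}.$$
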